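\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\ch}{ch}
\newcommand{\A}{\mathcal A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf c}
\newcommand{\sq}{\mathsf q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\sn}{\mathsf n}

\title{Shapes and the orbit method for reflection equation algebras of arbitrary type}
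\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible Hilbert space representations of the Reflection Equation Algebra (REA) of a compact Lie group of arbitrary Dynkin type, for $0<q<1$. Each of them has a self-adjoint shape, and is determined by its shape and central character. The pairs which occur label exactly the symplectic leaves satisfying an explicit integrality condition. We then show that this correspondence is a homeomorphism. The last result is new already for the REA of Hermitian $N\times N$ matrices, where it includes the degenerations to lower rank.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $0<q<1$. The \emph{Reflection Equation $*$-Algebra} $\mathcal O_q(H(N))$ is generated by the entries of a self-adjoint $N\times N$ matrix $Z$ subject to
\[
\hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12},
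\]
with $\hat R$ the braid operator of $U_q(\mathfrak{gl}_N)$. De Commer and Moore determined the central characters of its bounded $*$-representations \cite{DCMa}. They then showed in \cite{DCMb} that each irreducible representation has a unique \emph{shape}, a matrix recording the first non-vanishing quantum minors and their phases. Moore \cite{Mo} went on to prove that the shape is self-adjoint, and that shape and central character classify the irreducible representations.

These results match the dual of $\mathcal O_q(H(N))$, as a set, with a family of symplectic leaves. The orbit method predicts more: the correspondence should hold in every Dynkin type, and it should be a homeomorphism. We prove both statements.

Let $U$ be a compact connected Lie group with maximal torus $T$ and complexification $G$. Write the Iwasawa decomposition as $G=UB$, so that $B$ is the positive part of a Borel subgroup. We treat two cases in parallel.
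\begin{itemize}
\item[(G)] The commutator subgroup of $U$ is simply connected, and $H=\{z\in G\mid z^*=z\}$.
\item[(M)] $U=U(N)$, and $H=H(N)$ consists of all Hermitian matrices, invertible or not.
\end{itemize}
The group $G$ acts on $H$ by $z\cdot g=g^*zg$. A \emph{leaf} is a non-empty intersection of a $B$-orbit and a $U$-orbit. It is labelled by a self-adjoint shape $S$, which fixes the $B$-orbit, and by a \emph{spectral weight} $\ell$. The latter is a self-adjoint element of $T_\C$ (a real diagonal matrix in case (M)), taken up to the Weyl group.

We call $\ell$ and the leaf \emph{integral} if
\[
\ell(\beta)\in q^{(\beta,\beta)\Z}\setminus\{1\}\qquad\text{for every root $\beta$ with }\ell(\beta)>0 .
\]
In case (M) this means that the quotient of any two non-zero diagonal entries of the same sign lies in $q^{2\Z}\setminus\{1\}$.

Let $\A=\mathcal O_q(H)$ be the REA quantizing $H$. Each $\ell$ defines a central character $\chi_\ell$ of $\A$; see Section \ref{SecShape}.

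\begin{TheoIntro}\label{TheoA}
Every irreducible representation of $\A$ has a unique shape, and this shape is self-adjoint. There is an irreducible representation with shape $S$ and central character $\chi$ if and only if $\chi=\chi_\ell$ for an integral leaf $C=(S,\ell)$. It is then unique up to equivalence, and we denote it by $\pi_C$. Moreover, $\A$ is type $I$.
\end{TheoIntro}

\begin{TheoIntro}\label{TheoB}
The map $C\mapsto\pi_C$ is a homeomorphism from the space of integral leaves, with the topology induced by the quotient topology, onto the dual $\widehat\A$ with its Fell topology. In particular, $\pi_C$ is weakly contained in $\pi_{C'}$ if and only if $C\subseteq\overline{C'}$.
\end{TheoIntro}

Case (M) of Theorem \ref{TheoA} is due to De Commer and Moore \cite{DCMa,DCMb,Mo}. We obtain it again because Theorem \ref{TheoB} needs the method. To our knowledge, Theorem \ref{TheoA} is new outside type $A$, and Theorem \ref{TheoB} is new in both cases beyond the smallest ranks. We do not treat the REAs twisted by a diagram automorphism \cite{DCMat}.

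Our models are the results of Soibelman \cite{So} and Stokman \cite{St} on compact quantum groups and flag manifolds, and the description of the topology for Poisson stabilizers by Neshveyev and Tuset \cite{NT}. The use of $q$-central leading coefficients and of the rank one representations $\varrho_\alpha$ goes back to \cite{So}, and was applied to the REA in \cite{DCMb,Mo}. Highest weight representations in general type were studied by De Commer \cite{DC13,DC20}. Our list of the unitary ones (Theorem \ref{TheoUnit}) extends the type $A$ list of \cite{DCMa}. Its proof uses signature characters in the spirit of Vogan \cite{Vo}, and the mechanism behind the dynamical Weyl group of Etingof and Varchenko \cite{EV}.

The paper is organized as follows. Section \ref{SecClass} describes the leaves. In Section \ref{SecShape} we attach a shape to each irreducible representation, and in Section \ref{SecRankOne} we follow it through the action of the rank one quantum subgroups. Section \ref{SecBig} treats the big cell. The two theorems are proved in Sections \ref{SecClassif} and \ref{SecTop}.

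We close with some notation. We write $P\supseteq Q$ for the character lattice of $T$ and the root lattice, $\Delta$ for the roots, $W$ for the Weyl group, and $\leq$ for the dominance order. We fix a $W$-invariant inner product which is rational on $P$, the standard one in case (M), and put $q_\beta=q^{(\beta,\beta)/2}$.

A \emph{module} is a finite-dimensional unitary $U_q(\mathfrak u)$-module with weights in $P$, polynomial in case (M). The irreducible ones are the $V_\lambda$, $\lambda\in P^+$. The \emph{generators} of $P^+$ are the fundamental weights $\omega_i$, together with, in case (G), a basis of $P^W$ and its negative. In case (M), $\omega_k=e_1+\dots+e_k$ for $1\leq k\leq N$.

For $\mu\in W\lambda$ we choose unit vectors $\xi_\mu\in V_\lambda$ of weight $\mu$, such that $\xi_{s_\alpha\mu}$ is a positive multiple of $F_\alpha^n\xi_\mu$ whenever $\alpha$ is simple and $n=(\mu,\alpha^\vee)\geq0$. Then $\xi_{w\lambda}\otimes\xi_{w\lambda'}=\xi_{w(\lambda+\lambda')}$ in the Cartan component of $V_\lambda\otimes V_{\lambda'}$. The same notation is used at $q=1$.

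Representations are bounded $*$-representations on separable Hilbert spaces, and $\preccurlyeq$ denotes weak containment.

\section{The quasi-classical limit}\label{SecClass}

\subsection{Shapes and leaves}

\begin{Def}
In case (G), a \emph{shape} is an element $S$ of the normalizer $N_U(T)$. In case (M), it is a matrix with $Se_p\in\T e_{\theta(p)}$ for $p\in J$ and $Se_p=0$ for $p\notin J$, where $\theta$ is a permutation of a subset $J\subseteq\{1,\dots,N\}$. We call $M=|J|$ its rank.
\end{Def}

To a shape we attach a monoid $\Gamma\subseteq P^+$, a real vector space $\E$, an orthogonal map $\theta$ of $\E$, and an additive map $c:\Gamma\to\E$.
\begin{itemize}
\item In case (G), $\Gamma=P^+$, $\E=P\otimes\R$, $c=\mathrm{id}$, and $\theta\in W$ is the class of $S$.
\item In case (M), $\Gamma$ is generated by $\omega_1,\dots,\omega_M$, $\E=\R^J$, and $c(\omega_k)$ is the sum of the $e_p$ over the $k$ smallest $p\in J$.
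\end{itemize}
Each $c(\lambda)$ is dominant for the roots lying in $\E$. Put $r=\theta c$, and define $u:\Gamma\to\T$ by $S\xi_{c(\lambda)}=u(\lambda)\xi_{r(\lambda)}$. The shapes with given $(\Gamma,c,r)$ correspond bijectively to the multiplicative maps $u$.

Let $\lambda_0$ be the sum of the fundamental weights in $\Gamma$. The \emph{depth} $\dep(S)$ is the height of $2\lambda_0-c(\lambda_0)-r(\lambda_0)$. Shapes of depth zero are called \emph{big cell} shapes.

\begin{Def}\label{DefShape}
Let $Z_\lambda\in\End(V_\lambda)\otimes B(\Hs)$ for $\lambda\in P^+$, with matrix coefficients $Z(\xi,\eta)=(\xi^*\otimes1)Z_\lambda(\eta\otimes1)$. The \emph{support} of $Z_\lambda$ is the set of pairs $(\wt\xi,\wt\eta)$ with $Z(\xi,\eta)\neq0$. We call $\wt\xi$ a \emph{row weight} and $\wt\eta$ a \emph{column weight}. The family has \emph{shape $S$} if $Z_\lambda=0$ for $\lambda\notin\Gamma$ and, for $\lambda\in\Gamma$,
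\begin{itemize}
\item all column weights are $\leq c(\lambda)$, and all row weights in the column $c(\lambda)$ are $\leq r(\lambda)$;
\item $a_\lambda:=Z(\xi_{r(\lambda)},\xi_{c(\lambda)})$ is $u(\lambda)$ times a positive injective operator.
\end{itemize}
\end{Def}

In case (M) this is the notion of \cite{DCMb}, with the dominance order in place of the lexicographic one. It applies in particular to elements of $H$, and every element of $S\cdot B$ has shape $S$.

\begin{Prop}\label{PropLeaves}
Each $B$-orbit in $H$ contains exactly one self-adjoint shape. The leaves are the sets $(S,\ell):=S\cdot B\cap\ell\cdot U$ with $S\in\ell\cdot G$. The closure of a union of leaves is a union of leaves.
\end{Prop}
\begin{proof}
In case (M) the first two claims are proved in \cite[Section 1]{DCMb}. It is also shown there that the leaves are the symplectic leaves of a Poisson structure whose Hamiltonian flows stay in the compact $U$-orbits. These flows preserve every leaf and act transitively on it, which gives the third claim.

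In case (G), the Bruhat decomposition gives $z\in B^*SB$ for a unique $S\in N_U(T)$, and uniqueness forces $S=S^*$. After acting by $B$ we may assume $z=Sb$. Then $b$ is fixed by $g\mapsto Sg^*S$, hence so is its unique square root with positive spectrum, and $z=S\cdot b^{1/2}$. A self-adjoint element is normal, hence $U$-conjugate into $T_\C$. The second claim now follows from $G=UB$.

For the third claim, let $z_n\to z$ and $z'=z\cdot b=z\cdot k$ with $b\in B$, $k\in U$. The orbit maps of $G$ are submersions onto open subsets of $H$, so $z_n=z\cdot g_n$ with $g_n\to1$. The element $g_n^{-1}bk^{-1}g_n=b_nk_n^{-1}$ fixes $z_n$. Thus $z_n\cdot b_n=z_n\cdot k_n$ lies in the leaf of $z_n$ and tends to $z'$.
\end{proof}

In case (G) the leaves are again the symplectic leaves of the Semenov-Tian-Shansky bracket, by the argument of \cite[Section 1]{DCMb}; compare \cite{FL}. We will not need this.

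\subsection{Rank one}
Fix a simple root $\alpha$, with reflection $s$ and subgroup $U_\alpha\cong SU(2)$. Put $T_\alpha=T\cap U_\alpha$ and
\[
\Sigma=\left\{\begin{pmatrix}a&-b\\b&\bar a\end{pmatrix}\in U_\alpha\ \Big|\ b>0\right\},\qquad \dot s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $\overline\Sigma=\Sigma\cup T_\alpha$ and $B\Sigma=\Sigma B=B\dot sB$.

Let $S$ be a shape with $\theta^2=1$.
\begin{itemize}
\item Suppose $\alpha\in\E$. We call $S$ \emph{real} at $\alpha$ if $\theta\alpha=-\alpha$, and \emph{imaginary} if $\theta\alpha=\alpha$. Otherwise it is \emph{complex low} if $\theta\alpha<0$, and \emph{complex high} if $\theta\alpha>0$.
\item Suppose $\alpha=e_i-e_{i+1}\notin\E$. We call $S$ \emph{complex low} if $i+1\in J$, \emph{complex high} if $i\in J$, and \emph{neutral} if $\alpha\perp\E$.
\item A self-adjoint imaginary shape is called \emph{neutral} if it commutes with $U_\alpha$, and \emph{noncompact} otherwise.
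\end{itemize}
\emph{Low} means real or complex low, and \emph{high} means noncompact or complex high. A shape of positive depth is low at some simple root.

The \emph{packet} of a self-adjoint shape $S$ is the set of shapes of the elements of $S\cdot U_\alpha$. Packets partition the self-adjoint shapes, and they have the following familiar form \cite{Mat,RS}. The description is also the case $q=1$ of the computations in Section \ref{SecRankOne}.
\begin{itemize}
\item If $S$ is neutral, its packet is $\{S\}$.
\item If $S$ is complex low, all elements of $S\cdot\Sigma$ have the complex high shape $S^+:=S\cdot\dot s$. The packet is $S\cdot T_\alpha\sqcup S^+\cdot T_\alpha$.
\item If $S$ is real, its packet is $S\cdot T_\alpha\sqcup\{S^+,S^-\}$, with $S^\pm$ noncompact and fixed by $T_\alpha$. Here the shape of $z\in S\cdot BU_\alpha$ is read off from an indefinite Hermitian $2\times2$ block $Y$ of $z$, on which $U_\alpha$ acts by conjugation. It is $S^\pm$ if $\pm Y_{11}>0$, and real if $Y_{11}=0$.
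\end{itemize}
Every high shape is of the form $S^\pm$, and $\dep(S^\pm)<\dep(S)$.

We put $m_\alpha(S)=S\cdot T_\alpha\cup\{S^+\}$ if $S$ is complex low, and let $m_\alpha(S)$ be the whole packet of $S$ otherwise. All this terminology passes to leaves by keeping $\ell$ fixed, and $m_\alpha$ is extended to sets by taking unions.

\begin{Lem}\label{LemClassTop}
In the space of leaves, the closure of a high leaf contains all low leaves of its packet. Moreover, $\overline{m_\alpha\Omega}=m_\alpha\overline\Omega$ for every set of leaves $\Omega$.
\end{Lem}
\begin{proof}
Let $C$ be low and $z\in C$. In the complex case, $z\cdot\Sigma\subseteq C^+$ has $z\cdot T_\alpha$ in its closure. In the real case, $Y_{11}$ takes both signs on $z\cdot U_\alpha$ near each point of $z\cdot T_\alpha$. This gives the first claim.

For any leaf $C$, the set $C\cdot\Sigma$ is a union of leaves, as $B\Sigma=\Sigma B$. We claim that $C\cdot\overline\Sigma$ is a dense subset of $\bigcup m_\alpha(C)$. For low or neutral $C$ this is read off from the list above. For high $C$, the closure of $C\cdot\overline\Sigma$ contains $C_0\cdot\overline\Sigma$ for all low $C_0$ in the packet, and these sets cover the packet. Finally $\overline{X\cdot\overline\Sigma}=\overline X\cdot\overline\Sigma$ for all $X\subseteq H$, by compactness.
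\end{proof}

The next lemma is a form of the uniqueness of the closed orbit \cite{Wo}.

\begin{Lem}\label{LemClosed}
Two self-adjoint shapes in the same $G$-orbit which are not high at any simple root are conjugate under $T$.
\end{Lem}
\begin{proof}
Let $O$ be the $TB$-orbit of such a shape. By Lemma \ref{LemClassTop}, every $TB$-orbit in $O\cdot U_\alpha$ has $O$ in its closure.

Suppose that $O\subseteq\overline{O'}$ and $O''\subseteq O'\cdot U_\alpha$. Then $\overline{O''}\cdot U_\alpha$ is closed and contains $O'$, hence $O$. So $\overline{O''}$ meets $O\cdot U_\alpha$, and therefore contains $O$. Since $TB$ and the $U_\alpha$ generate $G$, the orbit $O$ lies in the closure of every $TB$-orbit of $O\cdot G$. Orbits are locally closed, so there is only one such $O$.
\end{proof}

\section{Quantum minors and spectral shape}\label{SecShape}

\subsection{The reflection equation algebra}
Our conventions are those of \cite{DCMa}. Thus $\Delta(E_\alpha)=E_\alpha\otimes1+K_\alpha\otimes E_\alpha$, $\Delta(F_\alpha)=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha$ and $E_\alpha^*=q_\alpha^{-1}F_\alpha K_\alpha$. The $R$-matrix is
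\[
R=\Big(1+\sum_\alpha(q_\alpha^{-1}-q_\alpha)E_\alpha\otimes F_\alpha+\cdots\Big)q^{-(\wt,\wt)},\qquad R^*=R_{21}.
\]
All its non-diagonal terms raise the first leg and lower the second. The braiding is $\hat R=\mathrm{flip}\circ R$, and $\hat R^2=q^{-2(\lambda,\mu)}$ on the Cartan component of $V_\lambda\otimes V_\mu$.

The $*$-algebra $\A$ is spanned by the coefficients of a universal family of self-adjoint elements $Z_V\in\End(V)\otimes\A$. The family is natural in the module $V$, equals $1$ on the trivial module, and satisfies
\begin{equation}\label{EqProd}
RZ_{V\otimes V'}=Z_1RZ_2 .
\end{equation}
Here the indices refer to the legs $V$ and $V'$. In case (M) this is $\mathcal O_q(H(N))$, and $Z_{\omega_k}:=Z_{V_{\omega_k}}$ is the matrix of $k\times k$ quantum minors. Naturality with respect to $\hat R$ gives the reflection equation
\begin{equation}\label{EqRE}
(R^*Z_1R)\,Z_2=Z_2\,(R^*Z_1R).
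\end{equation}

We use the following standard facts \cite{KS,Maj,DCMat}. There is a coaction $\Ad:Z_V\mapsto\sU_V^*Z_V\sU_V$ of $\mathcal O_q(U)$. Its invariants are central, and are spanned by the elements $\sigma_V=\Tr(K_{2\rho}Z_V)$. A \emph{central character} is a character of this subalgebra, and we define $\chi_\ell(\sigma_V)=\Tr_V(\ell)$. The character $\chi_\ell$ determines $\ell$ up to $W$.

The element $\Tr(K_{2\rho}Z_V^2)$ is invariant, and \eqref{EqProd} shows that
\begin{equation}\label{EqBound}
\Tr(K_{2\rho}Z_V^2)\in\mathrm{span}\{\sigma_{V_\kappa}\mid V_\kappa\subseteq V\otimes V\}.
\end{equation}
So the central character bounds the norm of $Z_V$, and decides whether $Z_V=0$. In the following, we suppress representations from the notation.

\subsection{Existence of the shape}
Call a pair of weights \emph{maximal} if it is maximal, for the product order, in the support of some $Z_V$.

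\begin{Lem}\label{LemMax}
Let $\pi$ be a factor representation, and let $a=Z(\xi,\eta)\neq0$ have a maximal pair of weights $(\mu,\nu)$. Then
\begin{equation}\label{EqqComm}
aZ(\xi',\eta')=q^{(\mu+\nu,\wt\xi'-\wt\eta')}Z(\xi',\eta')a .
\end{equation}
The operator $a$ is a scalar multiple of a positive injective operator, whose spectrum can accumulate only at $0$. If $a'\neq 0$ is a second such coefficient, with weights $(\mu',\nu')$, then $aa'=a'a$ and
\begin{equation}\label{EqInner}
(\mu,\mu')=(\nu,\nu'),\qquad(\mu,\nu')=(\nu,\mu').
\end{equation}
\end{Lem}
\begin{proof}
By maximality, the $(\xi,\eta)$-coefficient of the first leg of $R^*Z_1R$ is $q^{-(\mu+\nu,\wt)}\otimes a$. So \eqref{EqRE} gives \eqref{EqqComm}, in any representation.

In particular $aa^*$ is a positive multiple of $a^*a$, and comparing norms shows that $a$ is normal. Taking adjoints, $a^*$ also satisfies \eqref{EqqComm}, and hence so does $|a|$. The phase of $a$ is therefore central, so it is a unimodular scalar. The exponents in \eqref{EqqComm} lie in $D^{-1}\Z$ for some integer $D$. So $|a|^{2\pi iD/\log q}$ is a scalar, which gives the claim on the spectrum.

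Two positive injective operators can only $q^k$-commute for $k=0$. Hence $(\mu+\nu,\mu'-\nu')=0=(\mu'+\nu',\mu-\nu)$, which is \eqref{EqInner}.
\end{proof}

\begin{Theorem}\label{TheoShape}
Every factor representation has a unique shape, and $\theta^2=1$. Every maximal pair $(\mu,\nu)$ with $\nu\in\E$ satisfies $\mu=\theta\nu$.
\end{Theorem}
\begin{proof}
Let $c,c'$ be maximal column weights of $Z_V$, $Z_{V'}$. By \eqref{EqProd}, $Z_{V\otimes V'}$ kills $\eta\otimes\eta'$ if $\wt\eta>c$ or $\wt\eta'>c'$. For $\eta,\eta'$ of weights $c,c'$ we have, summing over orthonormal weight bases,
\begin{equation}\label{EqColumn}
RZ_{V\otimes V'}(\eta\otimes\eta')=\sum_{\xi,\xi'}q^{-(c,\wt\xi')}\,\xi\otimes\xi'\otimes Z(\xi,\eta)Z(\xi',\eta').
\end{equation}

\emph{Case (G).} The evaluation map of $V_\lambda^*\otimes V_\lambda$ is invariant under $Z_{V_\lambda^*\otimes V_\lambda}$, so \eqref{EqProd} shows that $Z_\lambda\xi_\lambda\neq0$. Let $r(\lambda)$ be any maximal row weight in this column. By \eqref{EqInner}, $(r(\lambda),r(\mu))=(\lambda,\mu)$. Thus $r(\lambda_0)=\theta\lambda_0$ for some $\theta\in W$. Since $\lambda_0$ is regular, it follows that $r(\lambda)=\theta\lambda$ for all $\lambda$.

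\emph{Case (M).} By \eqref{EqProd} there is an $M$ such that $Z_{\omega_k}\neq0$ exactly for $k\leq M$, and then $Z_\lambda=0$ for $\lambda\notin\Gamma$. Take $V=V_{\omega_k}$ and $V'=V_{\omega_l}$ with $k,l\leq M$, and put $\Xi=Z_{V\otimes V'}(\xi_c\otimes\xi_{c'})$.

Up to terms killed by $Z_{V'\otimes V}$, we have $\hat R(\xi_c\otimes\xi_{c'})=q^{-(c,c')}\xi_{c'}\otimes\xi_c$. Using this twice gives $\hat R^2\Xi=q^{-2(c,c')}\Xi$. Let $r,r'$ be the lexicographically highest row weights in the two columns. By \eqref{EqColumn} and Lemma \ref{LemMax}, the component of $\hat R\Xi$ of weight $r+r'$ is $\xi_{r'}\otimes\xi_r$ tensored with a non-zero operator. So $\xi_{r'}\otimes\xi_r$ is an eigenvector of $\hat R^2$ with eigenvalue $q^{-2(c,c')}$. Its Cartan component is non-zero, since $\mathcal O_q(M_N)$ is a domain. Hence $(c,c')=(\omega_k,\omega_l)=\min(k,l)$.

It follows that $Z_{\omega_k}$ has a unique maximal column weight $c(\omega_k)$, and that these weights, viewed as subsets, are nested. By \eqref{EqInner}, the same holds for the maximal row weights $r(\omega_k)$ in these columns.

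\emph{Products.} In both cases, \eqref{EqColumn} shows that the conditions of Definition \ref{DefShape} pass from $\lambda,\mu$ to $\lambda+\mu$, with $c$ and $r$ additive. It also shows that $a_{\lambda+\mu}$ is a positive multiple of $a_\lambda a_\mu$. This finishes the construction of the shape in case (G).

In case (M), two points remain. First, $V_{\omega_{k-1}+\omega_{k+1}}\subseteq V_{\omega_k}^{\otimes2}$ gives $c(\omega_{k-1})+c(\omega_{k+1})\leq2c(\omega_k)$. So the elements of $J:=c(\omega_M)$ are added in increasing order.

Second, we need $r=c$ for $r=r(\omega_M)$ and $c=c(\omega_M)$. We have $r\leq c$ by self-adjointness. For $V=V_{\omega_M}$, the element $Z_{V\otimes V}$ vanishes off the Cartan component, so $Z_{V\otimes V}\hat R=q^{-M}Z_{V\otimes V}$. Applying this to $\xi_c\otimes\xi_r$ gives
\[
q^{-(c,r)}Z_1RZ_2(\xi_r\otimes\xi_c)=q^{-M}Z_1RZ_2(\xi_c\otimes\xi_r).
\]
By maximality of $c$, the coefficient of $\xi_r\otimes\xi_c$ on the right is a positive multiple of $a_{\omega_M}a_{\omega_M}^*\neq0$. On the left, the second leg only carries weights $\leq r$. Hence $c\leq r$.

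Finally, \eqref{EqInner} shows that the orthogonal map $\theta$ is symmetric, so $\theta^2=1$. For a maximal pair $(\mu,\nu)$ with $\nu\in\E$, it shows that $\mu$ projects onto $\theta\nu\in\E$ and that $|\mu|=|\nu|$. So $\mu=\theta\nu$.
\end{proof}

By disintegration, the last statement of the theorem holds in every representation of shape $S$. Likewise, to prove that a representation has shape $S$, it is enough to check the following for the generators $\lambda$: that $Z_\lambda=0$ if $\lambda\notin\Gamma$; and otherwise that $c(\lambda)$ is a maximal column weight, that $r(\lambda)$ is a maximal row weight in this column, and that $\overline{u(\lambda)}a_\lambda$ is positive and injective.

\section{Reduction to rank one}\label{SecRankOne}

Fix a simple root $\alpha$ and put $\sq=q_\alpha$. Let $\varrho=\varrho_\alpha$ be the representation of $\mathcal O_q(U)$ on $l^2(\Z_{\geq0})$ obtained by restricting to $\mathcal O_\sq(U_\alpha)$ and putting
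\[
\sU=\begin{pmatrix}\sa&-\sq\sg\\ \sg&\sa^*\end{pmatrix},\qquad\sa e_n=\sqrt{1-\sq^{2n}}\,e_{n-1},\qquad\sg e_n=\sq^ne_n .
\]
It generates the Toeplitz algebra, whose other irreducible representations are the characters $t\in T_\alpha$.

We write $\pi*\varrho=(\pi\otimes\varrho)\Ad$ and $\pi\cdot t=(\pi\otimes t)\Ad$, and use primes for operators in $\pi*\varrho$. Both operations preserve central characters. If $\pi$ has shape $S$, then $\pi\cdot t$ has shape $S\cdot t$.

\begin{Theorem}\label{TheoRankOne}
The shape of an irreducible representation is self-adjoint. Moreover, the following hold for any representation $\pi$ of shape $S$.
\begin{enumerate}
\item If $S$ is neutral at $\alpha$, then $\pi*\varrho$ has shape $S$. If $S$ is complex low, then $\pi^+:=\pi*\varrho$ has shape $S^+$. If $S$ is real, then $\pi*\varrho=\pi^+\oplus\pi^-$, with $\pi^\pm$ non-zero of shape $S^\pm$.
\item Let $S$ be low at $\alpha$. Assume that $\pi$ and $\pi^\pm$ are direct sums of irreducible representations. Then $\pi^\pm(\A)'\cong\pi(\A)'$. If $\pi$ is irreducible, then $\pi\cdot t\preccurlyeq\pi^\pm$ for all $t\in T_\alpha$ in the complex case, and for some $t\in T_\alpha$ in the real case.
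\item If $S$ is high at $\alpha$, then $a_{\lambda_0}$ is not invertible.
\end{enumerate}
\end{Theorem}

The proof takes up the rest of this section. We do not yet assume that $S$ is self-adjoint.

If $\alpha\in\E$, there is a unique generator $\omega=\omega_j\in\Gamma$ with $(c(\omega),\alpha^\vee)=1$. All other generators of $\Gamma$ lie in $\Gamma_\alpha=\{\lambda\mid c(\lambda)\perp\alpha\}$. The weight $\kappa=2\omega-\alpha_j$ also lies in $\Gamma_\alpha$, and $c(\kappa)=2c(\omega)-\alpha$.

\begin{Lem}\label{LemSign}
Let $0<q\leq1$. There is an embedding $V_\kappa\subseteq V_\omega\otimes V_\omega$ such that, for all $w\in W$,
\[
\xi_{w\kappa}=p\,\xi_\mu\otimes\xi_{\mu'}-p'\,\xi_{\mu'}\otimes\xi_\mu\qquad\text{with }p,p'>0,
\]
where $\mu>\mu'$ are the two weights $w\omega$ and $ws_j\omega$. On $V_\kappa$, the braiding $\hat R$ is a negative scalar.
\end{Lem}
\begin{proof}
For $w=1$ this is the singlet for $\alpha_j$. Suppose that the formula holds for $w$, and that $n=(w\kappa,\beta^\vee)>0$ for a simple root $\beta$. The weights $\mu,\mu'$ lie in adjacent closed chambers, whose common wall contains $w\kappa$. So both pair non-negatively with $\beta$, and $\mu-\mu'\neq\beta$. Hence $F_\beta^n$ sends each of the two terms to a positive multiple of the reflected term, and $s_\beta\mu>s_\beta\mu'$.
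\end{proof}

\subsection{Complex low roots}\label{SubsecComplex}
For each generator $\lambda\in\Gamma$ we construct extremal weights $r_0,c_0$ of $V_\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] $(r_0,\alpha)\leq0$, $(c_0,\alpha)\leq0$ and $c_0\in c(\lambda)+\Z\alpha$.
\item[(b)] All row weights in the columns $c_0+\Z\alpha$ are $\leq r_0$. The only pair of the support in $(r_0+\Z\alpha)\times(c_0+\Z\alpha)$ is $(r_0,c_0)$.
\item[(c)] $Z(\xi_{r_0},\xi_{c_0})$ is $\langle\xi_{r_0},S\xi_{c_0}\rangle$ times a positive injective operator.
\end{enumerate}
If $\alpha\notin\E$, or if $\lambda\in\Gamma_\alpha$, take $(r_0,c_0)=(r(\lambda),c(\lambda))$. When $\alpha\in\E$, (a) holds because $(r(\lambda),\alpha)=(c(\lambda),\theta\alpha)\leq0$.

For $\lambda=\omega$, write $r=r(\omega)$ and $c=c(\omega)$. Take $c_0=sc$ and $r_0=\theta c_0=r-\theta\alpha>r$. Then $(r_0,\alpha)=(c,s\theta\alpha)\leq0$. By Theorem \ref{TheoShape}, each pair of the support with column $c$ or $c_0$ is dominated by $(r,c)$ or $(r_0,c_0)$. As $\theta\alpha\neq-\alpha$, this gives (b).

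For (c), apply \eqref{EqProd} to $\xi_{c(\kappa)}=p\,\xi_c\otimes\xi_{c_0}-p'\xi_{c_0}\otimes\xi_c$, and take the coefficient of $\xi_r\otimes\xi_{r_0}$. On the left we get the coefficient in $R\xi_{r(\kappa)}\otimes a_\kappa$, which by Lemma \ref{LemSign} is a negative multiple of $a_\kappa$. On the right, the term $\xi_{c_0}\otimes\xi_c$ does not contribute, since its second leg only produces weights $\leq r$. Hence
\[
a_\omega\,Z(\xi_{r_0},\xi_{c_0})\in-\R_{>0}\,a_\kappa .
\]
The same computation at $q=1$ gives $u(\omega)\langle\xi_{r_0},S\xi_{c_0}\rangle=-u(\kappa)$. Together with Lemma \ref{LemMax}, this proves (c).

The representation $\varrho$ only moves weights along $\alpha$-strings. So in $\pi*\varrho$ the column weight $sc_0$ is maximal, and $sr_0$ is a maximal row weight in that column. By (b),
\[
Z'(\xi_{sr_0},\xi_{sc_0})=Z(\xi_{r_0},\xi_{c_0})\otimes\sg^{\,n},\qquad n=-(r_0+c_0,\alpha^\vee).
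\]
The shape $S^+=\dot s^{-1}S\dot s$ has the same leading weights and phases. So $\pi*\varrho$ has shape $S^+$.

We turn to (2). Choose a generator $\lambda$ with $(r_0,c_0)=(r(\lambda),c(\lambda))$ and $(r_0,\alpha)<0$. If $\alpha\notin\E$ we can take $\omega_M$. If $\alpha\in\E$, such a $\lambda\in\Gamma_\alpha$ exists because $\theta\alpha\neq-\alpha$.

The von Neumann algebra $(\pi*\varrho)(\A)''$ contains the operators
\[
Z'(\xi,\eta)=a_\lambda\otimes\sU(\xi_{r_0},\xi)^*\sU(\xi_{c_0},\eta),
\]
for $\xi,\eta$ in the $U_\alpha$-modules generated by $\xi_{r_0},\xi_{c_0}$. By the orthogonality relations for $\sU$, it contains $|a_\lambda|^2\otimes1$. As $a_\lambda$ is injective with scalar phase, it then contains $1\otimes\sg^n$ and $1\otimes\sa\sg^{n-1}$. These generate $1\otimes B(l^2)$.

So the commutant consists of operators $X\otimes1$. Applying the counit, which is a character of the Toeplitz algebra, shows that $X\in\pi(\A)'$. The converse is clear. Finally, $\pi\cdot t\preccurlyeq\pi*\varrho$ because $t\preccurlyeq\varrho$.

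\subsection{Real and imaginary roots}
We first recall the case $N=2$. A self-adjoint solution $Y=\left(\begin{smallmatrix}y&x^*\\x&d\end{smallmatrix}\right)$ of the reflection equation with parameter $\sq$ has a quantum trace $\tau=\sq y+\sq^{-1}d$ and a quantum determinant $\delta$. Both are central and invariant, and
\begin{equation}\label{EqTwo}
xy=\sq^2yx,\qquad x^*x=-y^2+\sq\tau y-\sq^2\delta,\qquad xx^*=-\sq^4y^2+\sq^3\tau y-\sq^2\delta .
\end{equation}

Now let $\theta\alpha=\pm\alpha$, and let $\theta_+\in\{\theta,s\theta\}$ be the element fixing $\alpha$. Put $c=c(\omega)$ and $r_+=\theta_+c$. Let $\tilde Y$ be the $2\times2$ block of $Z_\omega$ with rows $\xi_{r_+},\xi_{sr_+}$ and columns $\xi_c,\xi_{sc}$. By Theorem \ref{TheoShape}, all row weights in these two columns are $\leq r_+$. In $\pi*\varrho$ we have
\begin{equation}\label{EqBlock}
\tilde Y'=\sU^*\tilde Y\sU,\qquad a'_\lambda=a_\lambda\otimes1\quad(\lambda\in\Gamma_\alpha).
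\end{equation}

\begin{Lem}\label{LemBlock}
Assume that every irreducible representation whose shape has the same $\E$ as $S$ and involution $\theta_+$ has a self-adjoint shape. Then for some $\upsilon\in\T$, the matrix $Y=\bar\upsilon\tilde Y$ is a self-adjoint solution of the reflection equation for $N=2$. Moreover, $a_\kappa$ is a positive multiple of $\upsilon^2\delta$.
\end{Lem}
\begin{proof}
Compress \eqref{EqProd} and \eqref{EqRE} to the block. A term of $R$ raising the first leg by a weight outside $\Z\alpha$ leaves the support, and does not contribute. The remaining terms give the $R$-matrix for $N=2$, multiplied by positive scalars. In \eqref{EqRE} these scalars are the same on both sides, because $|r_+|=|c|$. So $\tilde Y$ solves the reflection equation. By Lemma \ref{LemSign}, its determinant is a positive multiple of $a_\kappa$.

Consider the irreducible components of $\pi*\varrho$ in which $\tilde Y'_{11}\neq0$. By \eqref{EqBlock} their shapes have involution $\theta_+$, and their phases agree with $u$ on $\Gamma_\alpha$. Two such shapes differ by right multiplication by some $t\in T_\alpha$, which commutes with them. As both are self-adjoint, $t^2=1$. So the phase of $\tilde Y'_{11}$ takes at most two values $\pm\upsilon$, and $\bar\upsilon\tilde Y'_{11}$ is self-adjoint. The four operators $\sU_{i1}^*\sU_{j1}$ are linearly independent, so $\bar\upsilon\tilde Y$ is self-adjoint.
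\end{proof}

Let $S$ be real at $\alpha$, under the assumption of the lemma. Then $y=0$ and $\upsilon x=a_\omega$. By \eqref{EqTwo}, $x$ and $d$ commute and $\delta=-\sq^{-2}|x|^2$. We have
\[
y'=x^*\otimes\sa^*\sg+x\otimes\sg\sa+d\otimes\sg^2 .
\]
The next computation is the classical one for the Podle\'s spheres \cite{Po}. Suppose first that $x\neq0$ and $d$ are scalars. Then $y'$ is a compact Jacobi matrix with non-zero off-diagonal entries, so its eigenvalues are simple. It is indefinite, since its far-out principal $2\times2$ minors are negative.

It is also injective. Indeed, $y'v=0$ gives
\[
|v_{n-1}|\leq(\sq+o(1))|v_{n+1}|+o(1)|v_n|,
\]
and this has no bounded solution other than eventually vanishing ones, which the recurrence forces to be zero.

Let $\ell_+>0>\ell_-$ be the roots of $X^2-\tau X+\delta$. By \eqref{EqTwo}, the eigenvalues of $y'$ are the numbers $\sq^{2n+1}\ell_\pm$ for $n\geq0$. The matrix $Y'$ acts irreducibly on the positive and on the negative spectral subspace.

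For general $x,d$, the spectral theorem now shows that $y'$ is injective and indefinite. By \eqref{EqqComm}, its two spectral subspaces carry subrepresentations $\pi^\pm$. Their shapes $S_\pm$ have involution $\theta_+$, phase $u$ on $\Gamma_\alpha$, and phase $\pm\upsilon$ at $\omega$. They are self-adjoint by assumption.

As $u(\kappa)=-\upsilon^2$, the block of $S_+$ is $\upsilon\,\mathrm{diag}(1,-1)$. Choose $k\in U_\alpha$ conjugating it to the antidiagonal block with lower left entry $u(\omega)$. Then $S_+\cdot k$ is a shape with the same data as $S$. So $S=S_+\cdot k$ is self-adjoint, and $S_\pm$ are the shapes $S^\pm$.

\emph{Self-adjointness of all shapes} now follows by induction on the depth. At depth zero the $a_\lambda$ are self-adjoint. A shape of positive depth is low at some root. If it is complex low we use Section \ref{SubsecComplex}, and if it is real we use the above. In particular, the assumption of Lemma \ref{LemBlock} always holds.

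Next we prove (2) in the real case, say for $\pi^+$. By Lemma \ref{LemMax}, $\delta$ is diagonalizable in $\pi$, and $y'$ is diagonalizable in $\pi^+$. The latter operator is equivalent to $\bigoplus_n\sq^{2n+1}\ell_+$, so $\ell_+$ is diagonalizable as well. Let $\Hs=\bigoplus_j\Hs_j$ be the decomposition into joint eigenspaces of $\tau$ and $\delta$.

Since $x$ has scalar phase, $x$ and $d$ are scalars on each $\Hs_j$. The space of $\pi^+$ is $\bigoplus_j\Hs_j\otimes l^2_j$, where $Y'$ acts on the $l^2_j$ irreducibly and with distinct central characters. Hence an element of $\pi^+(\A)'$ is the restriction of a unique $X\otimes1$ with $X$ preserving each $\Hs_j$.

Take $v\in\Hs_j$ and an orthonormal basis $(f_n)$ of $l^2_j$. For a matrix coefficient $b$ between weight vectors, $(\pi*\varrho)(b)$ equals $\pi(b)\otimes\mathsf s$ modulo $B(\Hs)\otimes\mathcal K$, with $\mathsf s$ a power of the shift or of its adjoint. Letting $n\to\infty$ in
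\[
[X\otimes1,(\pi*\varrho)(b)](v\otimes f_n)=0
\]
gives $[X,\pi(b)]v=0$. So $X\in\pi(\A)'$, and again the converse is clear.

A limit point of the vector states of the $f_n$ on the Toeplitz algebra is a probability measure $\mu$ on $T_\alpha$. If $b$ lies in the kernel of $\pi^+$ on the C$^*$-level, then $\int\|(\pi\cdot t)(b)v\|^2\,d\mu(t)=0$. For irreducible $\pi$ this gives $\pi\cdot t\preccurlyeq\pi^+$ for all $t$ in the support of $\mu$.

\subsection{Neutral and high roots}
If $\alpha\perp\E$, then $a'_\lambda=a_\lambda\otimes1$ for all $\lambda$, and the shape is unchanged.

If $S$ is imaginary, take $\upsilon=u(\omega)$, so that $y$ is positive and injective. By Lemma \ref{LemBlock} and its version for $q=1$, the injective operator $\delta$ is positive if $S$ is neutral, and negative if $S$ is noncompact. In the neutral case, $\sq\tau y=x^*x+y^2+\sq^2\delta$ shows that $\tau$ is positive and injective. The same identity for $Y'$ then shows that $y'$ is positive and injective. This completes the proof of (1).

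For (3), suppose that $a_{\lambda_0}$ is invertible. Then so are all $a_\lambda$. Note that an operator which $q^k$-commutes with an invertible one, for some $k\neq0$, is nilpotent.

If $S$ is noncompact, then $\delta\leq0$, and \eqref{EqTwo} gives
\[
\sq^{-2}xx^*-x^*x=(1-\sq^2)(y^2-\delta).
\]
So $x^*$ is both injective and nilpotent, which is absurd.

If $S$ is complex high and $\alpha\notin\E$, take for $Y$ the block of $Z_{\omega_M}$ with rows and columns $\xi_c,\xi_{sc}$, where $c=c(\omega_M)=r(\omega_M)$. It solves the reflection equation as in Lemma \ref{LemBlock}. We have $\delta=0$, because the singlet is orthogonal to the Cartan component. So the same contradiction arises.

If $S$ is complex high and $\alpha\in\E$, choose $\lambda\in\Gamma_\alpha$ with $(r(\lambda),\alpha)>0$. Write $r=r(\lambda)$ and $c=c(\lambda)$, and put $b=Z(F_\alpha\xi_r,\xi_c)$. In \eqref{EqRE}, take the coefficient $(F_\alpha\xi_r,\xi_c)$ in the first leg and $(\xi_c,F_\alpha\xi_r)$ in the second. Only the diagonal terms of $R$ and the term $E_\alpha\otimes F_\alpha$ contribute. Since $F_\alpha\xi_c=0$, we obtain
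\[
bb^*-p\,b^*b=k\,a_\lambda^*a_\lambda,\qquad p>0,\quad k\in\R\setminus\{0\}.
\]
By \eqref{EqqComm}, $a_\lambda b=q^{-(r,\alpha)}ba_\lambda$, so $b$ is nilpotent. A vector in the kernel of $b$ gives $k>0$, and one in the kernel of $b^*$ gives $k<0$. This contradiction finishes the proof of Theorem \ref{TheoRankOne}. \qed

\section{Big cell representations}\label{SecBig}

Call a self-adjoint $\ell$ \emph{dominant} if it is integral and $\ell(\beta)>1$ for all positive roots with $\ell(\beta)>0$. In case (M) we also require that the zero entries come last. The sign of a dominant $\ell$ is a big cell shape, and every integral spectral weight has a dominant representative.

An invertible $\ell$ can be written as $\ell(\mu)=u(\mu)q^{-2(\Lambda,\mu)}$, with $u:P\to\{\pm1\}$ and $\Lambda\in P\otimes\R$. We then write $\ell=(u,\Lambda)$. Put $\Delta_u=\{\beta\in\Delta\mid u(\beta)=1\}$. Dominance means that $(\Lambda,\beta^\vee)\in\Z_{>0}$ for all $\beta\in\Delta_u^+$.

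Because the commutator subgroup of $U$ is simply connected, the stabilizer $W_u$ of $u$ is the Weyl group of $\Delta_u$ \cite{Ste}. Therefore
\begin{equation}\label{EqDomUnique}
\text{two $W$-conjugate dominant elements with the same sign are equal.}
\end{equation}
In case (M) this is evident, also for singular elements.

\subsection{Unitary highest weight modules}
In this subsection we are in case (G). Let $\mathcal U\subseteq U_q(\mathfrak u)$ be the $*$-subalgebra generated by the $E_\alpha$ and the $K_{2\mu}$, $\mu\in P$. It has a triangular decomposition, it satisfies $\Delta(\mathcal U)\subseteq U_q(\mathfrak u)\otimes\mathcal U$, and
\begin{equation}\label{EqSl2}
E_\alpha E_\alpha^*-q_\alpha^{-2}E_\alpha^*E_\alpha=\frac{1-K_{2\alpha}}{1-q_\alpha^2}.
\end{equation}

For $\ell\in T_\C$ put $h(\mu)=\ell(\mu)q^{2(\rho,\mu)}$. Let $\M(\ell)$ be the Verma module of $\mathcal U$ whose highest weight vector $v$ satisfies $K_{-2\mu}v=h(\mu)v$, and let $L(\ell)$ be its simple quotient. For self-adjoint $\ell=(u,\Lambda)$ these modules carry an invariant Hermitian form with $\langle v,v\rangle=1$. We label their weight spaces by $\Lambda-\gamma$, for $\gamma\in Q^+$.

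The assignment $Z_V\mapsto R^*R\in\End(V)\otimes\mathcal U$ defines a $*$-homomorphism $\A\to\mathcal U$. Its image contains $K_{-2\lambda}$ for $\lambda\in P^+$, and $K_{-2\omega_i}E_{\alpha_i}$. Hence $\A v=L(\ell)$.

The element $\sigma_V$ acts on $\M(\ell)$ by $\Tr_V(\ell)$. This is the usual formula on finite-dimensional modules, and it extends by Zariski density. Put $D=\prod_{\beta>0}(1-e^{-\beta})$. Expanding $\ch L(\ell)$ in Verma characters, we see that $D\ch L(\ell)$ is supported on $W_u\Lambda$, with coefficient $1$ at $\Lambda$.

\begin{Theorem}\label{TheoUnit}
The form on $L(\ell)$ is positive definite if and only if $\ell$ is dominant.
\end{Theorem}

Let $n_\gamma$ be the negative index of the form on the weight space $\Lambda-\gamma$. Define $\sn_\ell$ by
\[
\sum_\nu\sn_\ell(\nu)e^\nu=D\sum_\gamma n_\gamma e^{\Lambda-\gamma}.
\]
Then $\sn_\ell$ is supported on weights $\nu<\Lambda$, and it vanishes if and only if $L(\ell)$ is unitary.

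\begin{Lem}\label{LemWall}
Let $\alpha$ be simple, with reflection $s$.
\begin{enumerate}
\item If $u(\alpha)=1$ and $(\Lambda,\alpha^\vee)\in\Z_{>0}$, then $\sn_\ell(s\nu)=-\sn_\ell(\nu)$.
\item If $u(\alpha)=-1$, then $\sn_{s\ell}(s\nu)=\sn_\ell(\nu)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\mathcal U_\alpha$ be generated by $E_\alpha,E_\alpha^*$ and the $K_{2\mu}$, and put $\M_\alpha(\ell)=\mathcal U_\alpha v\subseteq\M(\ell)$. Fix a degree in $Q/\Z\alpha$. Let $\sW$ be the span of the products of that degree of the elements $\mathrm{ad}(E_\alpha^*)^k(E_\beta^*)$, with $\beta\neq\alpha$ simple.

By the Serre relations, $\sW$ is a finite-dimensional module for the adjoint action of the Levi subalgebra of $\alpha$. We give it an invariant inner product. Multiplication $\sW\otimes\M_\alpha(\ell)\to\M(\ell)$ is $\mathcal U_\alpha$-linear, and maps onto the part of $\M(\ell)$ of the chosen degree.

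In case (1), $\mathcal U_\alpha v$ is finite-dimensional in $L(\ell)$. So $L(\ell)$ is an orthogonal sum of finite-dimensional simple $\mathcal U_\alpha$-modules, and by \eqref{EqSl2} the form is definite on each of them. Hence $e^{-\rho}\sum n_\gamma e^{\Lambda-\gamma}$ is $s$-invariant, while $e^\rho D$ is anti-invariant.

In case (2), \eqref{EqSl2} shows that all $\mathcal U_\alpha$-Verma modules which occur are simple and positive definite. It also shows that $\M(\ell)$ and $\sW\otimes\M_\alpha(\ell)$ are direct sums of them. So $(1-e^{-\alpha})\sum n_\gamma e^{\Lambda-\gamma}$ records the negative indices of the form on the kernel of $E_\alpha$. The rest of $D$ is $s$-invariant. It therefore suffices to show that the index for $\ell$ at $\Lambda+\mu$ equals the index for $s\ell$ at $s\Lambda+s\mu$.

For $w,w'\in\sW$, the triangular decomposition shows that $w^*w'$ acts on $\M_\alpha(\ell)$ as an element of $\mathcal U_\alpha$ which does not depend on $\ell$. So the form of $\M(\ell)$ pulls back to $\langle\,\cdot\,,A\,\cdot\,\rangle$, where $\langle\,\cdot\,,\cdot\,\rangle$ is the product form and $A\in\End(\sW)\otimes\mathcal U_\alpha$ does not depend on $\ell$. Both forms are invariant. Hence $A$ commutes with $\mathcal U_\alpha$ whenever $\M_\alpha(\ell)$ is non-degenerate, and so for all $\ell\in T_\C$ by density.

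Let $t_k(\ell,\mu)$ be the trace of $A^k$ on the weight space $\Lambda+\mu$, minus its trace on the weight space $\Lambda+\mu+\alpha$. This is a regular function of $\ell\in T_\C$. When $\sW\otimes\M_\alpha(\ell)$ is a direct sum of Verma modules, it is the trace of $A^k$ on the multiplicity space at $\Lambda+\mu$.

Take $\ell(\alpha)=q_\alpha^{-2n}$ with $n$ a large integer. Then $\M_\alpha(s\ell)\subseteq\M_\alpha(\ell)$. The module $\sW\otimes\M_\alpha(\ell)$ is a direct sum of Verma modules, and $\sW\otimes\M_\alpha(s\ell)$ is the sum of their maximal submodules. This identifies the multiplicity spaces at $\Lambda+\mu$ and $s\Lambda+s\mu$, compatibly with $A$. So $t_k(\ell,\mu)=t_k(s\ell,s\mu)$ on a Zariski dense set, and hence everywhere.

In case (2), $A$ is self-adjoint for a positive definite form. Its negative index on a multiplicity space is thus determined by the $t_k$.
\end{proof}

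\begin{proof}[Proof of Theorem \ref{TheoUnit}]
We show that $(\Lambda,\beta^\vee)\in\Z_{>0}$ for all unitary $L(\ell)$ and all $\beta\in\Delta_u^+$, by induction on the height of $\beta$.

For simple $\beta$, \eqref{EqSl2} shows that $\|E_\beta^{*n}v\|^2$ is a positive multiple of $\prod_{j=1}^n(1-q_\beta^{-2j}\ell(\beta)^{-1})$. This gives the claim.

Otherwise, choose a simple $\alpha$ with $k=(\alpha,\beta^\vee)>0$, so that $s\beta$ is positive and of smaller height. If $u(\alpha)=-1$, then $L(s\ell)$ is unitary by Lemma \ref{LemWall}, and we apply the induction hypothesis to $s\ell$ and $s\beta$. If $u(\alpha)=1$, we use $\beta^\vee=s\beta^\vee+k\alpha^\vee$.

Conversely, let $\ell=(u,\Lambda)$ be dominant. Among the elements of $\Lambda+Q$ which are not orthogonal to any root of $\Delta_u$, choose $\Lambda_0$ of minimal length. As $W_u$ preserves $\Lambda+Q$, we may assume that $\ell_0=(u,\Lambda_0)$ is dominant. We claim that $L(\ell_0)$ is unitary.

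Let $\mathcal N$ be the set of pairs $(u',\nu)$ such that $\sn_{\ell'}(\nu)\neq0$ for some dominant $\ell'=(u',\Lambda')\in W\ell_0$. A simple reflection with $u'(\alpha)=-1$ preserves dominance. So $\mathcal N$ is $W$-stable, by Lemma \ref{LemWall}. By part (1) of that lemma, no $(u',\nu)\in\mathcal N$ has $u'(\beta)=1$ and $(\nu,\beta)=0$ for a simple root $\beta$. By $W$-stability, the same holds for every root.

If $\mathcal N\neq\emptyset$, it contains a pair with $\nu$ in the closed positive chamber. Then $\nu<\Lambda'$ gives $|\nu|<|\Lambda'|=|\Lambda_0|$. Writing $\ell'=w\ell_0$, the element $w^{-1}\nu\in\Lambda+Q$ contradicts the choice of $\Lambda_0$. So $\mathcal N=\emptyset$, which proves the claim.

Now let $V$ be the irreducible module with extremal weight $\Lambda-\Lambda_0$. Then $V\otimes L(\ell_0)$ is unitary. It is therefore a direct sum of modules $L(u,\Lambda_j)$, with $(u,\Lambda_j)$ dominant by the first part of the proof. For $1\neq w\in W_u$ we have $|\Lambda-w\Lambda_0|>|\Lambda-\Lambda_0|$, so $\Lambda-w\Lambda_0$ is not a weight of $V$. Hence $e^\Lambda$ has coefficient $1$ in $\ch V\cdot D\ch L(\ell_0)$. It follows that $\Lambda\in W_u\Lambda_j$ for some $j$, and then $\Lambda=\Lambda_j$.
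\end{proof}

\subsection{Highest weight states}
We return to both cases. Let $\ell$ be self-adjoint, with its zero entries last in case (M). Put $h(\mu)=\ell(\mu)q^{2(\rho,\mu)}$ and $\Gamma=\{\lambda\in P^+\mid h(\lambda)\neq0\}$.

A unital Hermitian functional $\varphi$ on $\A$ has \emph{highest weight $\ell$} if $\varphi(Z_\lambda)=0$ for $\lambda\notin\Gamma$, and
\[
\varphi\big(b\,Z(\xi,\xi_\lambda)\big)=h(\lambda)\langle\xi,\xi_\lambda\rangle\varphi(b),\qquad b\in\A,\ \lambda\in P^+.
\]
For invertible $\ell$, the functional $\langle v,\cdot\,v\rangle$ of $L(\ell)$ is an example.

\begin{Lem}\label{LemHWUnique}
There is at most one functional of highest weight $\ell$.
\end{Lem}
\begin{proof}
Fix $V$, and let $\lambda$ be a large multiple of $\lambda_0$. For each weight vector $\eta\in V$ there is a weight vector $\zeta=\xi_\lambda\otimes\eta+\dots$ in $V_\lambda\otimes V$, the omitted terms having lower weight in the first leg, on which $\varphi(Z_{V_\lambda\otimes V})$ is prescribed by $\ell$.

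Indeed, if $\wt\eta$ lies in the span of $\Gamma$, we can take $\zeta$ to be a highest weight vector. Otherwise we are in case (M), with $\ell$ of rank $M<N$. If $E_j\eta=0$ for all $j>M$, we can again take a highest weight vector, and it generates a component on which $\varphi(Z)=0$. Applying the $F_j$ with $j>M$ and taking linear combinations then yields all remaining $\eta$.

By \eqref{EqProd},
\[
(\xi_\lambda^*\otimes1)R\,\varphi(Z_{V_\lambda\otimes V})\zeta=h(\lambda)(\xi_\lambda^*\otimes1)R\,(1\otimes\varphi(Z_V))\zeta .
\]
This determines $\varphi(Z_V)\eta$ in terms of the values of $\varphi(Z_V)$ on vectors of higher weight.
\end{proof}

\begin{Prop}\label{PropBig}
For each dominant $\ell$ there is a state $\varphi_\ell$ of highest weight $\ell$. It depends continuously on $\ell$, and its GNS representation is bounded, with central character $\chi_\ell$. Every irreducible representation with a big cell shape $S$ is the GNS representation of some $\varphi_\ell$, with $\ell$ dominant of sign $S$.
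\end{Prop}
\begin{proof}
For invertible $\ell$, the state exists by Theorem \ref{TheoUnit}, and boundedness follows from \eqref{EqBound}.

Let $\ell_n\to\ell$ be dominant elements for which the states exist. By \eqref{EqBound}, the $\varphi_{\ell_n}$ have limit points. Each limit point has central character $\chi_\ell$, and so kills $Z_\lambda$ for $\lambda\notin\Gamma$, again by \eqref{EqBound}. Thus it has highest weight $\ell$. Every singular dominant element is a limit of invertible ones. This gives existence in general, and continuity follows from Lemma \ref{LemHWUnique}.

Now let $\pi$ be irreducible with big cell shape $S$. By Lemma \ref{LemMax}, we can choose a joint unit eigenvector of the $a_\lambda$ in the top eigenspace of $|a_{\lambda_0}|$. By \eqref{EqqComm}, the operators $Z(\xi,\xi_\lambda)$ with $\wt\xi<\lambda$ would increase the eigenvalue of $|a_{\lambda_0}|$, so they kill this vector. Its state therefore has a highest weight $\ell$, of sign $S$.

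If $\ell$ is invertible, it is dominant by Lemma \ref{LemHWUnique} and Theorem \ref{TheoUnit}. If $\ell$ has rank $M<N$, we apply this to the upper left $M\times M$ corner of $Z$. That corner is a representation of $\mathcal O_q(H(M))$ with the same minors.
\end{proof}

\section{Classification of the irreducible representations}\label{SecClassif}

\begin{proof}[Proof of Theorem \ref{TheoA}]
The first sentence of the theorem is contained in Theorems \ref{TheoShape} and \ref{TheoRankOne}.

\emph{Necessity and uniqueness.} We show by induction on the depth that an irreducible representation of shape $S$ has central character $\chi_\ell$ for an integral leaf $(S,\ell)$, and is determined by this leaf. At depth zero this follows from Proposition \ref{PropBig} and \eqref{EqDomUnique}.

Otherwise $S$ is low at some $\alpha$. Let $\pi_1,\pi_2$ be irreducible, with shape $S$ and the same central character, and put $\pi=\pi_1\oplus\pi_2$. Then $\pi^+$ has shape $S^+\in S\cdot G$ and the same central character. By disintegration and the induction hypothesis, this character is $\chi_\ell$ for an integral leaf $(S^+,\ell)$, and $\pi^+$ is a multiple of a single irreducible representation. By Theorem \ref{TheoRankOne}(2), $\pi(\A)'$ is a factor. So $\pi_1\cong\pi_2$.

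A factor representation has a shape and a central character. It is therefore a multiple of an irreducible one, and $\A$ is type $I$.

\emph{Existence.} Let $\ell$ be integral. By Proposition \ref{PropBig}, there are irreducible representations with central character $\chi_\ell$. By \eqref{EqBound}, they all have the same $\Gamma$. Choose one, $\pi$, for which $(c(\lambda_0),r(\lambda_0))$ is lexicographically minimal with respect to the dominance order.

We claim that $a_{\lambda_0}$ is invertible. If not, then by \eqref{EqqComm} and normality it generates a proper closed ideal of $C^*(\pi)$. An irreducible representation of the quotient would contradict minimality.

By Theorem \ref{TheoRankOne}(3), the shape of $\pi$ is not high at any simple root. By Lemma \ref{LemClosed}, the representations $\pi\cdot t$ with $t\in T$ realize all such shapes in $\ell\cdot G$. Any other self-adjoint shape in $\ell\cdot G$ is of the form $S^\pm$, for some simple root and some $S$ of greater depth. So it is realized by Theorem \ref{TheoRankOne}(1) and descending induction on the depth.
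\end{proof}

Combining Theorem \ref{TheoA} with Theorem \ref{TheoRankOne}, we obtain the following.

\begin{Cor}\label{CorFusion}
Let $C$ be an integral leaf. If $C$ is neutral at $\alpha$, then $\pi_C*\varrho_\alpha$ is a multiple of $\pi_C$. If $C$ is complex low, it is equivalent to $\pi_{C^+}$. If $C$ is real, it is equivalent to $\pi_{C^+}\oplus\pi_{C^-}$. In the last two cases, $\pi_{C\cdot t}\preccurlyeq\pi_{C^\pm}$ for all $t\in T_\alpha$.
\end{Cor}

For the last claim in the real case, note that $C^\pm$ is fixed by $T_\alpha$.

\section{The topology of the dual}\label{SecTop}

A representation lies in the Fell closure of $\Omega\subseteq\widehat\A$ if one of its vector states is a pointwise limit of vector states of members of $\Omega$. By \eqref{EqBound}, this holds if and only if it is weakly contained in a subset of $\Omega$ with bounded spectral weights.

Through Theorem \ref{TheoA}, the set of integral leaves now carries two topologies. We first list properties which they share, and then show that these properties determine the topology.

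\begin{Prop}\label{PropAxioms}
Both topologies have the following properties.
\begin{enumerate}
\item The spectral weight is continuous. The torus $T$ acts by homeomorphisms, with continuous orbit maps.
\item Let $b$ be a matrix coefficient and $F\subseteq\C$ a closed set. The leaves on which $b$ takes values in $F$, respectively in whose representation $b$ is normal with spectrum in $F$, form a closed set.
\item The closure of a leaf which is high at $\alpha$ contains all low leaves of its packet.
\item $\overline{m_\alpha\Omega}=m_\alpha\overline\Omega$ for every subset $\Omega$.
\item Let $\ell_n\to\ell$ be dominant elements, with signs $S_n$ and $S$. Then $(S_n,\ell_n)\to(S,\ell)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Properties (1) and (2) are clear. For the quotient topology, (3) and (4) are Lemma \ref{LemClassTop}, and (5) holds because $\ell_n$ is a point of the leaf $(S_n,\ell_n)$. For the Fell topology, (3) is Corollary \ref{CorFusion} and (5) is Proposition \ref{PropBig}.

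It remains to prove (4) for the Fell topology. We claim that for each $C$, the irreducible subrepresentations of $\pi_C*\varrho$ lie in $m_\alpha(C)$, and that $\pi_C*\varrho$ is weakly equivalent to $m_\alpha(C)$. For low or neutral $C$ this is Corollary \ref{CorFusion}.

Let $C=C_0^\pm$ be high. Then $\pi_C*\varrho\subseteq(\pi_{C_0}*\varrho)*\varrho$. The tensor square of $\varrho$, like any representation of $\mathcal O_\sq(SU(2))$, disintegrates into characters $t$ and rotations of $\varrho$. So $(\pi_{C_0}*\varrho)*\varrho$ disintegrates into members of the packet. Conversely, by (3), $\pi_C*\varrho$ weakly contains all $\pi_{C_0\cdot t}*\varrho$, and hence the whole packet. This proves the claim.

We may assume that $\Omega$ has bounded spectral weights. Let $\Pi$ be a representation weakly equivalent to $\Omega$. By the claim, $\overline{m_\alpha\Omega}$ is the set of irreducible representations weakly contained in $\Pi*\varrho$. It contains $m_\alpha\overline\Omega$, since $\pi_C*\varrho\preccurlyeq\Pi*\varrho$ for $C\in\overline\Omega$.

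For the other inclusion we argue as in \cite{NT}. An irreducible representation of $C^*(\Pi*\varrho)$ is contained in the restriction of an irreducible representation of $C^*(\Pi)\otimes C^*(\varrho)$. The Toeplitz algebra is type $I$, so this restriction is $\pi_C*\varrho$ or $\pi_C\cdot t$, with $C\in\overline\Omega$ and $t\in T_\alpha$. By the claim, our representation lies in $m_\alpha(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoB}]
Let $C=(S,\ell)$ be an integral leaf. We show by induction on $\dep(S)$ that, for every $\Omega$, the truth of $C\in\overline\Omega$ is the same in all topologies satisfying (1)--(5).

\emph{Step 1: depth zero.} Let $O$ be the set of leaves for which $u(\lambda)Z(\xi_\lambda,\xi_\lambda)$ is positive and non-zero, for all generators $\lambda$ of $\Gamma$. On any leaf, this coefficient is either zero or definite, so $O$ is open by (2). We may therefore assume $\Omega\subseteq O$. We claim that $C\in\overline\Omega$ if and only if $\ell$ is a limit of spectral weights of members of $\Omega$. Necessity follows from (1).

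In case (G), all leaves in $O$ have shape $S$. In case (M), their shapes agree with $S$ in the upper left $M\times M$ corner, so they can only be low at the roots $\alpha_j$ with $j>M$. At these roots $C$ is neutral. By (4), replacing $\Omega$ by $m_{\alpha_j}\Omega$ then does not affect whether $C\in\overline\Omega$. After finitely many such replacements, every spectral weight of $\Omega$ is carried by a big cell leaf in $\Omega\cap O$.

So in both cases we get leaves $(S_n,\ell_n)\in\Omega\cap O$ with $\ell_n$ dominant of sign $S_n$, and $\ell_n\to\ell$ up to $W$. Take $\ell$ dominant of sign $S$. Then $\ell_n\to\ell$ as elements. In case (G) this follows from \eqref{EqDomUnique}. In case (M) it holds because the first $M$ entries of $\ell_n$ are the largest positive and the most negative ones, in the order prescribed by $S$. Now (5) applies.

\emph{Step 2: $S$ is complex low at some $\alpha$.} We claim that $C\in\overline\Omega$ if and only if $C^+\in m_\alpha\overline\Omega$. Necessity is clear. If $C^+\in m_\alpha(C')$ with $C'\in\overline\Omega$, then either $C'=C$, or $C'$ is high and $C\in\overline{\{C'\}}$ by (3). This proves the claim. By (4) we have $m_\alpha\overline\Omega=\overline{m_\alpha\Omega}$, and the induction hypothesis applies to $C^+$.

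\emph{Step 3: the remaining shapes.} Now $S$ has positive depth and is nowhere complex low. Let $I\neq\emptyset$ be the set of simple roots at which it is real. In case (M) we have $J=\{1,\dots,M\}$. The involution $\theta$ sends the roots of $I$ to their negatives, and the other simple roots in $\E$ to positive roots. So $\theta$ is the longest element $w_I$ of the parabolic subgroup $W_I$.

As in Step 2, we have for $\alpha\in I$ and every $\Omega$ that
\begin{equation}\label{EqCircle}
C\cdot T_\alpha\cap\overline\Omega\neq\emptyset\iff C^+\in\overline{m_\alpha\Omega}.
\end{equation}
By induction, this condition does not depend on the topology. Splitting $\Omega$ into finitely many parts, we may assume that all its members have the same $\E'$ and $\theta'$.

Suppose first that they are not low at some $\alpha\in I$. Then $C\cdot T_\alpha\cap\overline\Omega$ is $T_\alpha$-invariant. If the members of $\Omega$ are imaginary or neutral, this holds because $T_\alpha$ fixes them. If they are complex high, write $\Omega=\Omega_0^+$. By (3) and (4), $\overline\Omega=\overline{m_\alpha\Omega_0}=m_\alpha\overline{\Omega_0}$, and the low part of this set is $T_\alpha$-invariant. So \eqref{EqCircle} decides whether $C\in\overline\Omega$.

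Suppose next that the members of $\Omega$ are low at all roots of $I$. The coefficients $Z(\xi_\lambda,\xi_\lambda)$, for the generators $\lambda\in\Gamma$ orthogonal to $I$, are non-zero on $C$. If one of them vanishes on $\Omega$, then $C\notin\overline\Omega$ by (2). Otherwise $\E\subseteq\E'$, and $\theta'$ restricts to an element of $W_I$ on $\E$. This element makes every root of $I$ negative, so it equals $w_I=\theta$.

Fix $\alpha=\alpha_j\in I$. We have just seen that $a_{\omega_j}$ is the same matrix coefficient for $C$ and for all members of $\Omega$. For a closed arc $F\subseteq\T$, let $\Omega_F$ consist of the members of $\Omega$ whose phase at $\omega_j$ lies in $F$. By (2), every leaf in $C\cdot T_\alpha\cap\overline{\Omega_F}$ has its phase in $F$, and likewise for the complementary arc. The phase at $\omega_j$ parametrizes the circle $C\cdot T_\alpha$, and the orbit map is continuous.

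Hence $C\in\overline\Omega$ if and only if $C\cdot T_\alpha$ meets $\overline{\Omega_F}$ for every arc $F$ having $u(\omega_j)$ in its interior. By \eqref{EqCircle}, this does not depend on the topology.
\end{proof}

\begin{Cor}
Let $\ell$ be integral, with stabilizer $G_\ell\subseteq G$. The universal C$^*$-algebra of $\A$ with central character $\chi_\ell$ is type $I$, and its spectrum is homeomorphic to $G_\ell\backslash G/B$. In particular, this space depends only on the $G$-orbit of $\ell$, and not on $q$.
\end{Cor}
\begin{proof}
By Theorem \ref{TheoB}, the spectrum is the space of leaves in $\ell\cdot U$. The map $k\mapsto\ell\cdot k$ identifies this space with the quotient of $U\cong G/B$ by $G_\ell$.
\end{proof}

\end{document}
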